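\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We show that Glimm's local characterisation fails for nest algebras of
unbounded diameter. There is a subalgebra of a UHF algebra which is locally
approximated by star extendible copies of upper triangular matrix algebras,
but which is not a limit of nest algebras, nor of any digraph algebras. The
characterisation does hold, with no bound on the diameter, up to a similarity
arbitrarily close to the identity. We also find the exact order of Haworth's
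stability theorem: correcting a $\gamma$-containment in a nest algebra with $r$
blocks costs $\gamma\log r$.
\end{abstract}

\title{Local approximation by nest algebras of unbounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the work of Glimm~\cite{glimm}, Dixmier~\cite{dix} and Bratteli~\cite{bra}, a
separable $C^*$-algebra is AF as soon as its finite subsets can be approximated
from finite dimensional $C^*$-subalgebras. Heffernan~\cite{hef} obtained the
corresponding theorem for limits of nest algebras with two blocks.
Haworth~\cite{haw} extended it to any fixed number $r$ of blocks, by proving
that these algebras form a stable family. He also removed the bound on $r$, and
admitted all digraph algebras, under the extra hypothesis that the embeddings
are regular. This leaves the problem of whether local approximation
characterises limits when neither a bound nor regularity is assumed. It is an
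instance of a question raised by Power~\cite[Section 2]{pow}, who attached to
each family $\mathcal{E}$ of building blocks three classes
$\mathrm{Lim}(\mathcal{E})\subseteq\mathrm{AF}(\mathcal{E})\subseteq
\mathrm{AF}(\mathcal{E})_\epsilon$. They consist of the limits, the algebras
locally approximated by subalgebras from $\mathcal{E}$, and the algebras
locally approximated by members of $\mathcal{E}$ that they almost contain.

We settle this problem for nest algebras and for digraph algebras. In section 2
we show that a $\gamma$-containment of a given nest algebra in one with $r$
blocks is within $O(\gamma\log r)$ of an exact containment, and that this order
cannot be improved (Theorem~\ref{stab}). So the family of all nest algebras is
not stable. In section 3 we show that local approximation by nest algebras of
arbitrary diameter nevertheless makes an algebra similar to a limit of nest
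algebras, by an element as near to the identity as we please. A slightly weaker
local condition is necessary and sufficient for this (Theorem~\ref{sim}).
Section 4 contains the main result, Theorem~\ref{main}: the similarity cannot be
removed, even if the approximating subalgebras are triangular and the limit may
be formed from arbitrary digraph algebras. We find that both of Power's
inclusions are strict for nest algebras, for their finite direct sums and for
digraph algebras. His question for the family of all finitely acting algebras
is not decided here.

Several ingredients are classical. The logarithm is that of triangular
truncation~\cite{kp}, and Lemmas~\ref{dyadic} and~\ref{hilbert} are variants of
the usual upper and lower estimates for it. Lance~\cite{lan} showed that close
nest algebras are similar by an operator close to the identity;
see~\cite{dav,dav2} for later developments. Theorem~\ref{sim} is a counterpart
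of this for limit algebras. The counterexample uses Halmos' unitary
dilation~\cite{hal} and tree automorphisms of the kind introduced by
Grigorchuk~\cite{gri}. For $C^*$-algebras, Dadarlat and Eilers~\cite{de} showed
by $K$-theoretic methods that approximate homogeneity is not a local property.
The obstruction found here is of a different nature.

All operator algebras are separable and norm closed, and come with an inclusion
in a $C^*$-algebra. A \emph{nest algebra} is a block upper triangular subalgebra
of some $M_d$, and $T_d$ is the upper triangular one. A \emph{nest subalgebra}
of a $C^*$-algebra $\B$ is the image of a nest algebra under an injective
$*$-homomorphism $M_d\to\B$, not necessarily unital. A \emph{digraph subalgebra}
is a subalgebra $G$ such that $C^*(G)$ is finite dimensional and has a masa
lying in $G$. We write $\B^+$ for $\B$, with a unit adjoined if it has none, and
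$X\subseteq_\gamma Y$ if every contraction in $X$ is at distance at most $\gamma$
from $Y$. We use Arveson's distance formula~\cite{arv}: if $G\subseteq M_n$ is a
nest algebra and $x\in M_n$, then $\dist(x,G)$ is the maximum of
$\|P^\perp xP\|$ over the nest projections $P$ of $G$.

\section{The modulus of stability}

For a family $\mathcal{E}$ of digraph algebras and an operator algebra $\A$,
consider the following conditions, in which subalgebras are star extendible
copies of members of $\mathcal{E}$.
\begin{enumerate}
\item[(Lim)] $\A$ is the closed union of an increasing sequence of such
subalgebras.
\item[(Loc)] Each finite subset of $\A$ is arbitrarily close to such a
subalgebra of $\A$.
\end{enumerate}
In the first case $\A$ is called a \emph{limit} of algebras in $\mathcal{E}$.
The family is \emph{stable} if, for $F\in\mathcal{E}$ and $\epsilon>0$, there is
$\gamma>0$ such that any star extendible embedding of $F$ in a matrix algebra,
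whose range is $\gamma$-contained in a copy $G$ of a member of $\mathcal{E}$, is
within $\epsilon$ of a star extendible embedding in $G$. Haworth deduced the
equivalence of (Lim) and (Loc), for $r$ blocks, from stability. The next theorem
determines how $\gamma$ depends on $r$.

\begin{thm}\label{stab}
Let $F\subseteq M_d$ be a nest algebra, let $r\geq2$ and let $\gamma>0$.
\begin{enumerate}
\item There is a constant $K$, depending only on $d$, with the following
property. Suppose that $F$ and $G$ are realised as nest subalgebras of a unital
$C^*$-algebra $\B$, that $G$ has at most $r$ blocks, that $F\subseteq_\gamma G$
and that $K\gamma\log r\leq1$. Then $uFu^*\subseteq G$ for a unitary $u\in\B$
with $\|u-1\|\leq K\gamma\log r$.
\item If $d\geq2$, there are a star extendible embedding $\phi:F\to M_{dr}$ and
a nest algebra $G\subseteq M_{dr}$ with $r$ blocks such that
$\phi(F)\subseteq_\gamma G$, while
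\[
\|\phi-\psi\|\geq\tfrac1{20}\min\{1,\gamma\log r\}
\]
for every star extendible homomorphism $\psi:F\to G$.
\end{enumerate}
\end{thm}

We make no attempt to optimise the dependence of $K$ on $d$. In this section the
constants implied by $O(\cdot)$ depend only on $d$. The first lemma shows that
the number of blocks plays no part if similarities are allowed.

\begin{lma}\label{lift}
Let $F\subseteq M_d$ be realised as a nest subalgebra of a unital $C^*$-algebra
$\B$, and let $\A\subseteq\B$ be a closed subalgebra with
$F\subseteq_\gamma\A$. If $\gamma$ is small enough in terms of $d$, there is an
invertible $s\in\B$ with $\|s-1\|=O(\gamma)$ and $F\subseteq s\A s^{-1}$. If $F$
and $\A$ are self-adjoint, $s$ can be chosen unitary.
\end{lma}

\begin{proof}
Let $e_{ij}$ be the standard matrix units of $C^*(F)$. We shall replace $\A$, at
most $d+1$ times, by its conjugate under an element $1+O(\gamma)$.

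Suppose that $e_{jj}\in\A$ for $j<i$ and put $q=1-\sum_{j<i}e_{jj}$, so that
$q\A q\subseteq\A$. Take $a\in q\A q$ with $a=e_{ii}+O(\gamma)$. The Riesz
idempotent $f$ of $a$ for the part of the spectrum near $1$ is a limit of
polynomials in $a$ without constant term. Thus $f\in q\A q$, and
$f=e_{ii}+O(\gamma)$. The element $s=e_{ii}f+(1-e_{ii})(1-f)$ is $1+O(\gamma)$,
commutes with $e_{jj}$ for $j<i$, and satisfies $sf=e_{ii}s$. By induction we may
assume that $\A$ contains every $e_{ii}$.

Now choose $x_i\in e_{ii}\A e_{i+1,i+1}$ with $x_i=e_{i,i+1}+O(\gamma)$, and put
\[
s=1+\sum_{i=2}^d(e_{i1}x_1x_2\cdots x_{i-1}-e_{ii}).
\]
Then $s=1+O(\gamma)$ commutes with each $e_{ii}$, and $sx_i=e_{i,i+1}s$. So we
may also assume that $\A$ contains every $e_{i,i+1}$. If $e_{i+1,i}\in F$, take
$y\in e_{i+1,i+1}\A e_{ii}$ close to it. The Neumann series provides an inverse
$z$ for $e_{i,i+1}y$ in $e_{ii}\A e_{ii}$, and $e_{i+1,i}=yz\in\A$. These matrix
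units generate $F$, which proves the first assertion.

In the self-adjoint case let $w$ run over the compact group of unitaries in
$F+\mathbb{C}1$, and put
\[
g=\int(s^{-1}ws)^*(s^{-1}ws)\,dw\in\A+\mathbb{C}1,\qquad t=g^{1/2}s^{-1}.
\]
Then $t=1+O(\gamma)$ and $tFt^{-1}\subseteq\A$. Each $twt^{-1}$ is unitary, so
$|t|$ commutes with $F$. Hence the unitary $u=t|t|^{-1}=1+O(\gamma)$ satisfies
$uFu^*\subseteq\A$.
\end{proof}

\begin{lma}\label{dyadic}
Let $0=P_0\leq\dots\leq P_r=1$ and $0=P'_0\leq\dots\leq P'_r=1$ be projections
in a unital $C^*$-algebra with $\|P_i-P_i'\|\leq\eta$ for all $i$. If
$\theta=\eta\lceil\log_2r\rceil<1$, there is a unitary $u$ with
$uP_iu^*=P_i'$ for all $i$ and $\|u-1\|\leq2\theta$.
\end{lma}

\begin{proof}
Repeating the last projection, we may suppose that $r=2^k$. For an interval
$I=(i,j]$ write $P_I=P_j-P_i$ and $P'_I=P'_j-P'_i$. Let $x_m=\sum_IP_I'P_I$,
summed over the $2^m$ dyadic intervals of length $2^{k-m}$. If $I_1$ and $I_2$
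are the halves of $I$, then
\[
x_m-x_{m+1}=\sum_I(P'_{I_1}P_{I_2}+P'_{I_2}P_{I_1}).
\]
The terms have norm at most $\eta$, and they have mutually orthogonal ranges
and mutually orthogonal initial spaces. Thus $\|x_m-x_{m+1}\|\leq\eta$. As
$x_0=1$, the element $x=x_k$ satisfies $\|x-1\|\leq\theta$. Also $xP_i=P_i'x$,
so we may take $u=x|x|^{-1}$.
\end{proof}

The next lemma supplies both the lower bound and the twisting in section 4.

\begin{lma}\label{hilbert}
Let $N\geq2$ and let $\sigma=\operatorname{diag}((-1)^j)\in M_N$. There is a
self-adjoint $H\in M_N$ with $\|H\|=1$ and $\sigma H\sigma=-H$, such that
$\|[H,P]\|\leq2\pi/\log N$ for every nest projection $P$ of $T_N$.
\end{lma}

\begin{proof}
Let $H_0$ have $(j,k)$ entry $1/|j-k|$ when $j-k$ is odd, and $0$ otherwise.
Then $\sigma H_0\sigma=-H_0$. After reversing the order of the columns,
$P^\perp H_0P$ is dominated entrywise by the Hilbert matrix
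$(1/(m+n+1))_{m,n\geq0}$, which has norm $\pi$. Hence $\|[H_0,P]\|\leq\pi$.
Testing on the constant vector gives
\[
\|H_0\|\geq\frac2N\sum_{m<N,\ m\text{ odd}}\frac{N-m}m
\geq\sum_{m\leq N/2,\ m\text{ odd}}\frac1m\geq\frac12\log N.
\]
Take $H=H_0/\|H_0\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
(1) Put $\M=C^*(G)$. Each matrix unit of $C^*(F)$ lies in $F$ or in $F^*$, so
$C^*(F)\subseteq_{O(\gamma)}\M$. By the self-adjoint case of Lemma~\ref{lift} we
may assume, after conjugating by a unitary $1+O(\gamma)$, that $F\subseteq\M$.
Apply Lemma~\ref{lift} inside $\M$ to obtain $s\in\M$ with
$s=1_\M+O(\gamma)$ and $F\subseteq sGs^{-1}$. If $P_i$ are the nest projections
of $G$, then $sGs^{-1}$ is the nest algebra of the range projections $P_i'$ of
the operators $sP_i$. We have $\|P_i'^\perp P_i\|\leq\|s-1_\M\|$ and
$\|P_i^\perp P_i'\|\leq\|s^{-1}-1_\M\|$, so $\|P_i-P_i'\|=O(\gamma)$.
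Lemma~\ref{dyadic} gives a unitary $u=1_\M+O(\gamma\log r)$ in $\M$ with
$u^*Fu\subseteq G$. Extend $u^*$ by $1-1_\M$.

(2) Take $H$ and $\sigma$ from Lemma~\ref{hilbert} with $N=r$, and set
\[
t=\min\Big\{\frac\pi4,\frac{\gamma\log r}{4\pi}\Big\},\qquad
w=\exp\big(it(e_{12}+e_{21})\otimes H\big),\qquad\phi(a)=w(a\otimes1)w^*.
\]
Let $G=M_d\otimes T_r$. For a nest projection $Q$ of $G$ we have
$\|[w,Q]\|\leq2\pi t/\log r\leq\gamma/2$, and $Q$ commutes with $a\otimes1$. So
$\phi(F)\subseteq_\gamma G$ by the distance formula. The projection
$\psi(e_{11})$ lies in $G\cap G^*$ and therefore commutes with $1\otimes\sigma$,
whereas $(1\otimes\sigma)w(1\otimes\sigma)=w^*$. With $e=e_{11}\otimes1$ it
follows that
\[
2\|\phi-\psi\|\geq\|wew^*-w^*ew\|=\|[w^2,e]\|=\|\sin(2tH)\|=\sin2t\geq\frac{4t}\pi.
\]
Since $2\pi^2<20$, this is the required estimate.
\end{proof}

\section{Characterisation of limits of nest algebras}

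Throughout this section $\A$ is an operator algebra and $\B=C^*(\A)$.
Theorem~\ref{stab} gives an exact characterisation of limits in terms of a rate
of approximation. When the $r_n$ below are bounded, it reduces to Haworth's.

\begin{prop}
$\A$ is a limit of nest algebras if and only if it has nest subalgebras $F_n$,
with at most $r_n\geq2$ blocks, such that $\dist(a,F_n)\to0$ for all $a\in\A$
and $\dist(a,F_n)\log r_n\to0$ for all $a\in\bigcup_mF_m$.
\end{prop}

\begin{proof}
Necessity is immediate. Conversely, by Theorem~\ref{stab} we can pass to a
subsequence for which there are unitaries $u_n\in\B^+$ with
$\|u_n-1\|\leq2^{-n}$ and $u_nF_nu_n^*\subseteq F_{n+1}$. Put
$w_n=\lim_mu_m\cdots u_n$. The algebras $w_nF_nw_n^*$ increase and lie in $\A$.
Their union is dense because $w_n\to1$.
\end{proof}

We now assume no rate. We shall use the following observation. If $G$ is a nest
subalgebra of $\B$ and $x$ is invertible in $C^*(G)+\mathbb{C}1$, then $xGx^{-1}$
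is again a nest subalgebra, generating the same matrix algebra. Indeed, it is
the algebra that leaves another flag of subspaces invariant.

\begin{defn}
$\A$ is locally similar to nest algebras if, for each finite set
$\mathcal{S}\subseteq\A$ and each $\epsilon>0$, there are a nest subalgebra
$F\subseteq\B$ and an invertible $t\in\B^+$ such that $\|t-1\|<\epsilon$,
$tFt^{-1}\subseteq\A$ and $\dist(a,F)<\epsilon$ for $a\in\mathcal{S}$.
\end{defn}

Condition (Loc) for the family of all nest algebras is the case $t=1$.

\begin{lma}\label{step}
Suppose that $\A$ is locally similar to nest algebras. Let $G\subseteq\B$ be a
nest subalgebra and let $s\in\B^+$ be invertible, with $sGs^{-1}\subseteq\A$.
Then there are nest subalgebras $G_n\supseteq G$ of $\B$ and invertible elements
$s_n\to s$ of $\B^+$ such that $s_nG_ns_n^{-1}\subseteq\A$ and
\[
\dist(a,s_nG_ns_n^{-1})\to0\quad(a\in\A),\qquad
\dist(b,C^*(G_n))\to0\quad(b\in\B).
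\]
\end{lma}

\begin{proof}
By separability there are nest subalgebras $F_n$ and elements $t_n\to1$ with
$t_nF_nt_n^{-1}\subseteq\A$ and $\dist(a,F_n)\to0$ for all $a\in\A$. Put
$\M_n=C^*(F_n)$. The elements $b$ with $\dist(b,\M_n)\to0$ form a $C^*$-algebra
containing $\A$, so they exhaust $\B$. From now on $n$ is large. By the
self-adjoint case of Lemma~\ref{lift} there are unitaries $u_n\to1$ with
$C^*(G)\subseteq u_n\M_nu_n^*$. Replacing $F_n$ by $u_nF_nu_n^*$ and $t_n$ by
$t_nu_n^*$, we may assume that $G\subseteq\M_n$.

Choose invertible $x_n\in\M_n+\mathbb{C}1$ with $x_n\to s$. Since
$sGs^{-1}\subseteq\A$, we have $G\subseteq_{\gamma_n}x_n^{-1}F_nx_n$ with
$\gamma_n\to0$. Lemma~\ref{lift}, applied inside $\M_n+\mathbb{C}1$, gives
elements $y_n\to1$ of that algebra with
\[
G\subseteq G_n:=(x_ny_n)^{-1}F_n(x_ny_n).
\]
By the observation above, $G_n$ is a nest subalgebra generating $\M_n$. Put
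$s_n=t_nx_ny_n$. Then $s_n\to s$ and $s_nG_ns_n^{-1}=t_nF_nt_n^{-1}$.
\end{proof}

\begin{thm}\label{sim}
The following are equivalent.
\begin{enumerate}
\item $\A$ is locally similar to nest algebras.
\item For each $\epsilon>0$ there is an invertible $s\in\B^+$ with
$\|s-1\|<\epsilon$ such that $s^{-1}\A s$ is a limit of nest algebras and
generates $\B$.
\item There is an invertible $s\in\B^+$ such that $s^{-1}\A s$ is a limit of
nest algebras and generates $\B$.
\end{enumerate}
In particular, (2) holds whenever $\A$ satisfies {\rm(Loc)} for the family of
all nest algebras.
\end{thm}

\begin{proof}
Assume (1) and let $\epsilon<1$. Fix dense sequences $(a_i)$ in $\A$ and $(b_i)$
in $\B$. Start with $G_1$ and $s_1$ such that $s_1G_1s_1^{-1}\subseteq\A$ and
$\|s_1-1\|<\epsilon/2$. Repeated use of Lemma~\ref{step} gives nest subalgebras
$G_1\subseteq G_2\subseteq\cdots$ and invertible elements $s_k$ such that
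$s_kG_ks_k^{-1}\subseteq\A$, $\|s_{k+1}-s_k\|<2^{-k-1}\epsilon$ and
\[
\dist(a_i,s_kG_ks_k^{-1})<2^{-k},\qquad\dist(b_i,C^*(G_k))<2^{-k}\qquad(i<k).
\]
Let $s=\lim s_k$, so that $\|s-1\|<\epsilon$, and let $\A_0$ be the closed union
of the $G_k$. Since $s_jG_ks_j^{-1}\subseteq\A$ for $j\geq k$, we have
$s\A_0s^{-1}\subseteq\A$. Also $s^{-1}a_is=\lim_ks_k^{-1}a_is_k\in\A_0$. Thus
$s^{-1}\A s=\A_0$, and $\A_0$ generates $\B$. This proves (2), which contains (3).

Assume (3), and let $(G_k)$ be a chain of nest subalgebras with dense union in
$s^{-1}\A s$. Choose invertible $x_k\in C^*(G_k)+\mathbb{C}1$ with $x_k\to s$.
The nest subalgebras $F_k=x_kG_kx_k^{-1}$ and the elements $t_k=sx_k^{-1}\to1$
satisfy $t_kF_kt_k^{-1}\subseteq\A$ and $\dist(a,F_k)\to0$ for all $a\in\A$.
\end{proof}

\section{Failure of the local characterisation}

Instability alone does not separate (Loc) from (Lim), since a chain might be
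assembled from subalgebras other than the given ones. To rule this out we must
control all the large digraph subalgebras of our example.

\begin{thm}\label{main}
There are a UHF algebra $\B$ and a closed subalgebra $\A$ generating it, such
that
\begin{enumerate}
\item $\A$ contains unital star extendible copies $A_l$ of upper triangular
matrix algebras, with $\dist(a,A_l)\to0$ for every $a\in\A$;
\item $\A$ is not the closed union of any increasing sequence of digraph
subalgebras.
\end{enumerate}
\end{thm}

The plan is as follows. At each stage of an inductive system a partial isometry
is twisted, using Lemma~\ref{hilbert}, so that it is almost triangular but far
from every triangular partial isometry with the same initial and final
projections. The next stage leaves room to repair this by a dilation, while
introducing a new twist elsewhere. Some further rotations force every large
digraph subalgebra to stop at one of the stages, where the latest twist has not
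been repaired.

Choose increasing integers $N_l$, $l\geq1$, such that
$\delta_l=\pi^2/\log N_l\leq10^{-3}$, and increasing primes $p_l>5N_l$. Identify
$\Z_{p_l}$ with $\{0,\dots,p_l-1\}$ and divide it into consecutive intervals
$\{0\},L_l,Z_l,R_l$ with $|Z_l|=N_l$ and $|L_l|,|R_l|\geq2N_l$. Also divide
$\Z_{p_l}$ into two sets $\Lambda_l$ and $\Lambda_l'$ whose sizes differ by one.
Let $W_l$ be the unitary on $\ell^2(\Z_{p_l})$ which is $\exp(i\pi H/2)$ on
$\ell^2(Z_l)$, with $H$ from Lemma~\ref{hilbert}, and the identity elsewhere.
The restriction $W$ of $W_l$ to $\ell^2(Z_l)$ satisfies
\begin{equation}\label{W}
\|[W,P]\|\leq\delta_l\ \text{ for nest projections $P$ of $T_{N_l}$},\qquad
\|W-\sigma W\sigma\|=\|W-W^*\|=2.
\end{equation}

Put $Y_l=\Z_{p_1}\times\dots\times\Z_{p_l}$, with $Y_0$ a single point, and
$X_l=\{1,2,3,4\}\times Y_l$. The \emph{children} of a point $a$ of $X_{l-1}$ or
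$Y_{l-1}$ are the points $(a,c)$ with $c\in\Z_{p_l}$. Let $o_l=(0,\dots,0)$ and
$\omega_l=(o_{l-1},1)$ in $Y_l$. When $l$ is understood we write
\[
\alpha_c=(1,o_{l-1},c),\qquad\beta_c=(2,o_{l-1},c)\qquad(c\in\Z_{p_l}).
\]

We define inductively a total order $\prec$ on $X_l$, whose first two points are
$(1,o_l)$ and $(2,o_l)$, together with an interval $J_l$ not containing these
points. Give $X_0$ its usual order and let $J_0$ be empty. Divide $X_{l-1}$ into
intervals, called \emph{cells}: the first two points form a cell, $J_{l-1}$ is a
cell if it is non-empty, and each remaining point is a cell. In $X_l$, children
of an earlier cell precede children of a later cell. Within a cell the rules are
these.
\begin{itemize}
\item The children of a one-point cell have their natural order.
\item $J_{l-1}\times\Lambda_l$ precedes $J_{l-1}\times\Lambda_l'$, and each of
these sets is ordered lexicographically.
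\item The children of the first cell are listed as follows, with indices
increasing in each group. This also defines $J_l$.
\end{itemize}
\begin{equation}\label{list}
\alpha_0,\beta_0,\quad(\alpha_c)_{c\in L_l},\quad
\underbrace{(\beta_c)_{c\in L_l},\quad(\alpha_z,\beta_z)_{z\in Z_l},\quad
(\alpha_c)_{c\in R_l}}_{J_l},\quad(\beta_c)_{c\in R_l}.
\end{equation}
In the middle group the $\alpha$'s and $\beta$'s alternate. Points with first
coordinate $3$ or $4$ come after all the others and are one-point cells. Thus,
for $a\prec b$ in $X_{l-1}$:
\begin{enumerate}
\item[(O1)] $(a,c)\prec(b,c)$ for every $c$;
\item[(O2)] if $a$ or $b$ has first coordinate $3$ or $4$, every child of $a$
precedes every child of $b$.
\end{enumerate}

Let $B_l$ be the algebra of operators on $\ell^2(X_l)$, with matrix units
$e_{ab}$, and write $e_a=e_{aa}$. Let $D_l$ be the diagonal, $F_l$ the span of the
$e_{ab}$ with $a\preceq b$, and $F_l^\circ$ the span of those with
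$(1,o_l)\prec a\preceq b$. Let $\mu(c)=-c$ and $\nu(c)=1-c$ be reflections of
$\Z_{p_l}$, regarded also as self-adjoint permutation matrices. For
$a\in X_{l-1}$ define a unitary on $\ell^2(\Z_{p_l})$ by
\[
V_a=\begin{cases}
W_l&\text{if }a=(1,o_{l-1}),\\
(1+i\mu)/\sqrt2&\text{if $l\geq2$ and }a=(3,\omega_{l-1}),\\
(1+i\nu)/\sqrt2&\text{if $l\geq2$ and }a=(4,\omega_{l-1}),\\
1&\text{otherwise.}
\end{cases}
\]
Embed $B_{l-1}$ in $B_l$ by the unital $*$-homomorphism
$e_{ab}\mapsto e_{ab}\otimes V_aV_b^*$. Let $\B$ be the limit, with its faithful
tracial state $\tau$, and regard each $B_l$ as a subalgebra of $\B$. Our algebra
is
\[
\A=\{x\in\B:\dist(x,F_l)\to0\}.
\]
It is a closed subalgebra of $\B$. The $D_l$ increase, and their closed union
$\C\subseteq\A$ is the algebra of continuous functions on $\{1,2,3,4\}\times Y$,
where $Y=\prod_l\Z_{p_l}$. By (O1) and (O2) we have
$F_{l-1}^\circ\subseteq F_l^\circ$, so $F_l^\circ\subseteq\A$ for all $l$.

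Let $v_l\in F_l$ be the matrix unit from $(2,o_l)$ to $(1,o_l)$. Then
\begin{equation}\label{split}
v_{l-1}=w_l+v_l,\qquad\text{where }
w_l=\sum_{c,c'\neq0}(W_l)_{cc'}\,e_{\alpha_c\beta_{c'}}.
\end{equation}
The partial isometry $w_l$ is not twisted again: its image in each later $B_m$
is $w_l\otimes1$. By \eqref{W} and the distance formula,
$\dist(v_{l-1},F_l)\leq\delta_l$. The next lemma is the repair.

\begin{lma}\label{repair}
For $l\geq1$ there is a unitary $U_l\in B_{l+1}$, equal to the identity on the
complement of $w_lw_l^*$, such that $\|U_l-1\|\leq3\sqrt{\delta_l}$ and
$U_lw_l\in F_{l+1}^\circ$.
\end{lma}

\begin{proof}
In $B_{l+1}$ the operator $w_l$ has matrix $W_l\otimes1$, with rows
$(\alpha_c,d)$ and columns $(\beta_c,d)$ indexed by the pairs $(c,d)$, where
$c\neq0$ and $d\in\Z_{p_{l+1}}$. For each $d$ choose a set $\Omega_d$ of $N_l$
such pairs, lying in $L_l\times\Lambda'_{l+1}$ if $d\in\Lambda_{l+1}$ and in
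$R_l\times\Lambda_{l+1}$ if $d\in\Lambda_{l+1}'$. Since $|L_l|,|R_l|\geq2N_l$,
these sets can be chosen pairwise disjoint. We claim that
\begin{equation}\label{room}
(\alpha_c,d')\prec(\alpha_z,d)\prec(\beta_z,d)\prec(\beta_c,d')
\qquad(z\in Z_l,\ (c,d')\in\Omega_d).
\end{equation}
If $d\in\Lambda_{l+1}$, then $\alpha_c$ precedes $J_l$, the two middle points
lie in $J_l\times\Lambda_{l+1}$, and the last lies in
$J_l\times\Lambda'_{l+1}$. If $d\in\Lambda_{l+1}'$, then the first point lies in
$J_l\times\Lambda_{l+1}$, the middle points lie in $J_l\times\Lambda'_{l+1}$,
and $\beta_c$ follows $J_l$. This proves the claim.

By \eqref{W} there is an upper triangular matrix within $\delta_l$ of $W$.
Dividing by $1+\delta_l$ gives an upper triangular contraction $s$ with
$\|s-W\|\leq2\delta_l$. On the indices $(Z_l\times\{d\})\cup\Omega_d$ the matrix
$W_l\otimes1$ is $W\oplus1$. For each $d$, replace this summand by the unitary
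\[
\begin{bmatrix}1&0\\0&W\end{bmatrix}
\begin{bmatrix}s&(1-ss^*)^{1/2}\\-(1-s^*s)^{1/2}&s^*\end{bmatrix}.
\]
The two square roots have norm at most $2\sqrt{\delta_l}$, so the change has norm
at most $2\delta_l+2\sqrt{\delta_l}\leq3\sqrt{\delta_l}$. We obtain a partial
isometry $\hat w$ with the same initial and final projections as $w_l$.

The corners $s$ are upper triangular for $\prec$, by \eqref{list} and (O1). The
other three corners are upper triangular by \eqref{room}, whatever their
entries. The remaining non-zero entries lead from $(\beta_c,d)$ to
$(\alpha_c,d)$. Hence $\hat w\in F_{l+1}^\circ$, and we take
$U_l=\hat ww_l^*+1-w_lw_l^*$.
\end{proof}

\begin{lma}\label{local}
There are unitaries $u_j\in\B$, $j\geq0$, with $\|u_j-1\|<1/10$ and $u_j\to1$,
such that $u_jv_j\in\A$ and $u_jF_ju_j^*\subseteq\A$.
\end{lma}

\begin{proof}
The projections $w_lw_l^*$ with $l>j$ are mutually orthogonal and lie under
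$e_{(1,o_j)}$. So $u_j=\prod_{l>j}U_l$ converges in norm, and
$\|u_j-1\|\leq3\sqrt{\delta_{j+1}}<1/10$. Moreover $u_j$ is the identity on the
complement of $e_{(1,o_j)}$. Therefore $u_jF_ju_j^*$ is generated by
$F_j^\circ$, $e_{(1,o_j)}$ and $u_jv_j$, and only the last requires attention.
For $m>j$, \eqref{split} gives
\[
u_jv_j=\sum_{l=j+1}^{m-1}U_lw_l+u_{m-1}v_{m-1}.
\]
The sum lies in $F_m^\circ$. Hence
$\dist(u_jv_j,F_m)\leq\|u_{m-1}-1\|+\delta_m\to0$.
\end{proof}

The algebras $A_j=u_jF_ju_j^*$ satisfy part (1) of Theorem~\ref{main}. Since
$C^*(\A)$ contains each $u_jB_ju_j^*$, it is all of $\B$.

We turn to part (2). The diagonal expectations $B_l\to D_l$ are compatible with
the embeddings. They extend to a $\tau$-preserving, and hence faithful,
conditional expectation $E:\B\to\C$.

\begin{lma}\label{diag}
We have $\A\cap\A^*=\C$. If $a,b\in X_l$ and $\A$ contains a partial isometry
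with initial projection $e_b$ and final projection $e_a$, then $a\preceq b$.
\end{lma}

\begin{proof}
$E$ is multiplicative on each $F_l$, and hence on $\A$. If $x=x^*\in\A$, then
$E((x-E(x))^2)=E(x^2)-E(x)^2=0$, so $x\in\C$.

Let $w$ be a partial isometry from $e_b$ onto $e_a$, where $b\prec a$. For
$m\geq l$ let $Q$ be the nest projection of $F_m$ that ends at the first
descendant of $b$ in $X_m$. By (O1), $Qe_a=0$. Hence
$\|Q^\perp wQ\|=\|e_bQ\|=1$, and $\dist(w,F_m)\geq1$. Thus $w\notin\A$.
\end{proof}

The rotations $(1+i\mu)/\sqrt2$ and $(1+i\nu)/\sqrt2$ enter through a group
action on $Y$. The cylinder sets over $\omega_1,\omega_2,\dots$ are disjoint. Let
$\tilde\mu$ act on the cylinder over $\omega_l$, for each $l\geq1$, by applying
$\mu$ to coordinate $l+1$, and let it fix all other points. Define $\tilde\nu$ in
the same way, and let $g_0$ add $1$ to the first coordinate. These maps generate
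a group $\Gamma$ of homeomorphisms of $Y$, which acts compatibly on all the
quotients $Y_l$.

\begin{lma}\label{blocks}
Every finite $\Gamma$-invariant partition of $Y$ into clopen sets is the
partition into the cylinders over the points of $Y_m$, for some $m\geq0$.
\end{lma}

\begin{proof}
For each $l\geq1$, some element of $\Gamma$ acts on $Y_l$ as a $p_l$-cycle on the
children of one point of $Y_{l-1}$ and fixes everything else. For $l=1$ take
$g_0$. For $l\geq2$, note that $g=\tilde\nu\tilde\mu$ adds $1$ to coordinate
$j+1$ over $\omega_j$. As the primes are distinct, $g^{p_2\cdots p_{l-1}}$ has the
required form, the exponent being $1$ if $l=2$. By induction $\Gamma$ is
transitive on every $Y_l$. So, by conjugation, there is such a cycle $g_y$ on the
children of each $y\in Y_{l-1}$.

Let $m$ be least such that the partition comes from an equivalence relation
$\sim$ on $Y_m$. Suppose that $\xi\sim\eta$ with $\xi\neq\eta$, so that
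$m\geq1$, and let $y$ be the parent of $\xi$. If $\eta$ is not a child of $y$,
then $g_y\xi\sim g_y\eta=\eta\sim\xi$. In either case two distinct children of
$y$ are equivalent. Applying $g_y$, and using that $p_m$ is prime, we see that
all the children of $y$ are equivalent. By transitivity this holds for every
$y\in Y_{m-1}$, contrary to the choice of $m$. So $\sim$ is equality.
\end{proof}

Let $\mathcal{S}$ consist of the matrix units $v_0=e_{12}$, $x_3=e_{23}$ and
$x_4=e_{24}$ of $B_0$, together with $x_0=\sum_ce_{(2,c+1),(2,c)}\in B_1$.

\begin{lma}\label{rigid}
Let $G\subseteq\A$ be a digraph subalgebra such that each element of
$\mathcal{S}$ is within $1/10$ of $\M=C^*(G)$. Then there is $m\geq0$ such that
the projections $e_{(1,y)}$ and $e_{(2,y)}$, $y\in Y_m$, belong to $G$ and are
minimal in $\M$.
\end{lma}

\begin{proof}
Let $D\subseteq G$ be a masa of $\M$. By Lemma~\ref{diag}, $D\subseteq\C$. An
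off-diagonal matrix unit of $\M$ relative to $D$ has orthogonal initial and
final projections in $\C$, so $E$ annihilates it. Thus $E(\M)=D$. Since $D$ is a
finite dimensional $C^*$-algebra of functions, we deduce:
\begin{equation}\label{round}
\text{if $\dist(b,\M)<\tfrac14$ and $E(b)$ takes values in
$\{0,\tfrac12,1\}$, then $E(b)\in D$.}
\end{equation}
If $x$ or $x^*$ belongs to $\mathcal{S}$, and $f$ is either $1$ or a projection in
$D$, then $xfx^*$ is within $21/100$ of $\M$. In particular $e_2=x_0x_0^*\in D$,
where $e_2$ is the second diagonal unit of $B_0$.

In $B_l$ we have $x_3=e_{23}\otimes K^*$. Here $K$ acts over $\omega_j$, for
$1\leq j<l$, as $(1+i\mu)/\sqrt2$ in coordinate $j+1$, and it acts as the
identity elsewhere. Hence
$|K_{yy'}|^2=\frac12(\delta_{y,y'}+\delta_{y,\tilde\mu y'})$, and for $f\in\C$
\[
E(x_3fx_3^*)(2,y)=\tfrac12\big(f(3,y)+f(3,\tilde\mu y)\big),\qquad
E(x_3^*fx_3)(3,y)=\tfrac12\big(f(2,y)+f(2,\tilde\mu y)\big).
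\]
These functions vanish on the other three copies of $Y$. By \eqref{round} both
maps take projections of $D$ into $D$, and so leave $D$ invariant. Regard $De_2$
as an algebra of functions on $Y$. The composite of the two maps acts on it by
$f\mapsto\frac12(f+f\circ\tilde\mu)$, so $De_2$ is invariant under $\tilde\mu$.
In the same way $x_4$ gives invariance under $\tilde\nu$. Finally
$x_0fx_0^*=f\circ g_0^{-1}$ on this copy of $Y$, so \eqref{round} gives
invariance under $g_0$. By Lemma~\ref{blocks}, the minimal projections of $De_2$
are the $e_{(2,y)}$ with $y\in Y_m$, for some $m$. They are minimal in $\M$
because $D$ is a masa.

By \eqref{split}, $v_0=w_1+\dots+w_m+v_m$. A diagonal matrix unit is a difference
of two nest projections, so \eqref{W} yields
\[
\|v_0e_{(2,y)}v_0^*-e_{(1,y)}\|\leq2\delta_1\leq1/500\qquad(y\in Y_m).
\]
Thus $e_{(1,y)}$ is within $1/4$ of $\M$, and lies in $D$ by \eqref{round}.
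Also $\|e_{(1,y)}v_0e_{(2,y)}\|>1/10$, so $e_{(1,y)}\M e_{(2,y)}\neq0$. Hence the
minimal projection $e_{(2,y)}$ is equivalent in $\M$ to a subprojection of
$e_{(1,y)}$. These two projections have the same trace, so $e_{(1,y)}$ is
minimal too.
\end{proof}

For $l\geq1$ let $\mathcal{Q}_l$ be the set of nest projections of $F_l$ which end
at $\beta_c$, where $c$ is the last point of $L_l$ or any point of $Z_l$.

\begin{lma}\label{gap}
Let $m<l$, and let $v\in\B$ be a partial isometry with the same initial and
final projections as $v_m$. If $Q^\perp vQ=0$ for all $Q\in\mathcal{Q}_l$, then
$\|v-v_m\|\geq1$.
\end{lma}

\begin{proof}
Let $Q\in\mathcal{Q}_l$. By \eqref{list} it is a sum of pairs
$e_{\alpha_c}+e_{\beta_c}$, and we have $e_{\alpha_c}\leq vv^*$ and
$e_{\beta_c}\leq v^*v$. So the projections $vQv^*\leq Qvv^*$ have the same trace
and are equal. It follows that $vQ=Qv$. Taking differences, $v$ commutes with
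$f_z=e_{\alpha_z}+e_{\beta_z}$ for each $z\in Z_l$.

Put $f=\sum_zf_z$ and $\Sigma=\sum_z(-1)^zf_z$. Then $\Sigma v\Sigma=fvf$. On the
other hand $fv_mf$ has matrix $W$ by \eqref{split}, and $\Sigma v_m\Sigma$ has
matrix $\sigma W\sigma$. Hence \eqref{W} gives
$2=\|fv_mf-\Sigma v_m\Sigma\|\leq2\|v-v_m\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove (2). Suppose that $G_1\subseteq G_2\subseteq\cdots$ are
digraph subalgebras with dense union in $\A$. The algebras $C^*(G_j)$ then have
dense union in $\B$. Choose $j$ so that Lemma~\ref{rigid} applies to $G_j$, with
integer $m$ say, and so that $\dist(u_0v_0,G_j)<1/10$. By Lemma~\ref{local}
there is $x\in G_j$ with $\|x-v_0\|<1/5$. The projections $e_{(1,o_m)}$ and
$e_{(2,o_m)}$ lie in $G_j$ and are minimal in $C^*(G_j)$, and
$e_{(1,o_m)}v_0e_{(2,o_m)}=v_m$. Therefore $e_{(1,o_m)}xe_{(2,o_m)}=\lambda v$,
where $|\lambda-1|<1/5$, $\lambda>0$, and $v\in G_j$ is a partial isometry with
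the same initial and final projections as $v_m$. Consequently
\begin{equation}\label{near}
\|v-v_m\|<2/5.
\end{equation}

Now choose $k>j$ so that $e_{(2,o_{m+1})}$ is within $1/4$ of $C^*(G_k)$. By
\eqref{round} this projection lies in $G_k$. So Lemma~\ref{rigid} applies to
$G_k$ with an integer $l>m$. For $a\in\{1\}\times Y_l$ and $b\in\{2\}\times Y_l$,
the element $e_ave_b$ belongs to $G_k$. As $e_a$ and $e_b$ are minimal in
$C^*(G_k)$, it is either zero or a multiple of a partial isometry in $\A$ from
$e_b$ onto $e_a$. By Lemma~\ref{diag} it vanishes unless $a\prec b$. Since $v$ is
the sum of these elements, $Q^\perp vQ=0$ for every nest projection $Q$ of $F_l$.
Lemma~\ref{gap} now contradicts \eqref{near}.
\end{proof}

By Theorem~\ref{sim}, the algebra $\A$ can be turned into a limit of nest
algebras by similarities arbitrarily close to the identity. A small change in
the construction shows that the condition in that theorem is strictly weaker
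than (Loc), and so separates the two larger of Power's classes.

\begin{prop}
There is an operator algebra which is locally similar to nest algebras but does
not satisfy {\rm(Loc)} for the family of all digraph algebras.
\end{prop}

\begin{proof}
Repeat the construction, making every point of $J_l$ a cell by itself.
Properties (O1) and (O2) still hold, and Lemmas~\ref{diag}--\ref{gap} are
unaffected. In place of Lemma~\ref{repair}, let $U_l\in B_l$ be the invertible
element which acts as $sW^*$ on the coordinates $\alpha_z$, $z\in Z_l$, and as
the identity elsewhere. Then $\|U_l-1\|\leq2\delta_l$ and
$U_lw_l\in F_l^\circ$. The proof of Lemma~\ref{local} gives invertible elements
$u_j\to1$ with $\|u_j-1\|<1/10$, $u_jv_j\in\A$ and $u_jF_ju_j^{-1}\subseteq\A$.
The polar part of $u_jv_j$, together with $F_j^\circ$, generates the conjugate
of $B_j$ by the unitary $u_j|u_j|^{-1}$. So $C^*(\A)=\B$, and $\A$ is locally
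similar to nest algebras.

Each $Q\in\mathcal{Q}_l$ is now a nest projection of every later $F_n$, because
no cell is cut by it at any stage. Hence $Q^\perp\A Q=0$. If (Loc) held, the
first paragraph of the preceding proof would apply to a suitable digraph
subalgebra and produce a partial isometry $v\in\A$ satisfying \eqref{near}. This
contradicts Lemma~\ref{gap} with $l=m+1$.
\end{proof}

\end{document}
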